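\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ccR}{\mathfrak{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Self-improving without iteration]{Self-improving Poincar\'e-Sobolev inequalities in product spaces without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the self-improving theorem of Cejas, Mosquera, P\'erez and Rela for generalized Poincar\'e inequalities on rectangles. The stopping rectangles are determined by a single bounded test function, and the proof becomes a finite telescoping sum. It needs no recursive construction, sparse domination or a priori estimate, it applies to every weight, and it gives the optimal power $\|a\|^{s/(s+1)}$ of the constant of the functional. We also give a direct proof of their biparameter fractional inequality
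\[
\Big(\frac1{w(R)}\int_R|f-f_R|^q\,w\,dx\Big)^{\frac1q}
\le c\,(1-\delta)^{\frac1p}\,[w]_{A_{1,\ccR}}^{\frac1p}\big(a_1(R)+a_2(R)\big).
\]
This proof uses no stopping time at all, and it reaches the classical Sobolev exponent $\frac1p-\frac1q=\frac\delta n$.
\end{abstract}

\maketitle

\section{Introduction and Background}

A Poincar\'e inequality with $L^1$ norms often implies much stronger weighted estimates. Franchi, P\'erez and Wheeden \cite{FPW} traced this phenomenon to the way in which the right hand side sums over disjoint sets. P\'erez and Rela \cite{PR} made the theory quantitative on cubes, and Cejas, Mosquera, P\'erez and Rela \cite{CMPR} carried it to product spaces. Our purpose is to give simpler proofs of the main self-improving theorem of \cite{CMPR} and of the fractional inequality stated in the abstract of that paper.

Let $\cR$ be the family of rectangles of $\R^n$ with sides parallel to the axes. For $n=n_1+n_2$, let $\ccR$ be the subfamily of products $I_1\times I_2$ of cubes $I_i\subset\R^{n_i}$. The family $\cD(R)$ consists of $R$ and of the rectangles obtained from it by repeatedly bisecting all sides, so each member has $2^n$ children. We write $f_Q=\fint_Qf$ for the Lebesgue average, and $P_Qf$ for the orthogonal projection of $f$, on $Q$, onto the polynomials of degree at most a fixed $m\ge0$. A weight is a nonnegative locally integrable function, and $w(E)=\int_Ew$. The starting point of the theory is an estimate
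\begin{equation}\label{eq:start}
\fint_Q|f-P_Qf|\,dx\le a(Q),
\end{equation}
where the functional $a$ is subject to the following condition from \cite{PR,CMPR}.

\begin{definition}
Let $1\le p<\infty$ and $s>0$. We write $a\in SD^s_{p,\cR}(w)$ if there is $A\ge1$ such that
\begin{equation}\label{eq:SD}
\Big(\sum_{Q\in\cF}a(Q)^p\,\frac{w(Q)}{w(R)}\Big)^{\frac1p}
\le A\,\Big(\frac{|\bigcup_{Q\in\cF}Q|}{|R|}\Big)^{\frac1s}a(R)
\end{equation}
for all $R\in\cR$ and all pairwise disjoint families $\cF\subset\cD(R)$. The least such $A$ is denoted by $\|a\|$.
\end{definition}

The main theorem of \cite{CMPR} (Theorem 2.1 there) says that if $w$ is an $A_\infty$ weight for $\cR$, if $a\in SD^s_{p,\cR}(w)$, and if \eqref{eq:start} holds on all rectangles, then
\begin{equation}\label{eq:CMPR}
\Big(\frac1{w(R)}\int_R|f-P_Rf|^p\,w\,dx\Big)^{\frac1p}\le c\,(1+s)\max\{\|a\|^s,1\}\,a(R).
\end{equation}

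The earlier proofs known to us apply the Calder\'on--Zygmund decomposition to $f-P_Rf$. On a selected rectangle $Q$ the relevant function becomes $f-P_Qf$, so the decomposition has to be started again. In \cite{PR,CMPR} this loop is closed by absorbing a supremum over all rectangles. The supremum must first be shown to be finite, and that step is the source of the $A_\infty$ hypothesis. The simplest proof we know is due to Lerner, Lorist and Ombrosi \cite[Theorem 5.3]{LLO}. They run the recursion through infinitely many generations, dominate $|f-P_Rf|$ by a sparse sum, and then estimate the sum. For cubes and $s\ge1$ this removes the $A_\infty$ hypothesis and gives the constant $c(1+s)\|a\|$. Further refinements were obtained by Claros, P\'erez and Zheng \cite{CPZ}.

We decompose instead the test function against which $|f-P_Rf|$ is integrated. This function does not change when we pass to a subrectangle, so there is no recursion: all our families are level sets of one dyadic maximal function. Since the test function can be taken bounded, only finitely many of them are nonempty. The theorem then follows by adding up finitely many instances of one inequality, \eqref{eq:step} below. Decomposing the dual function is a classical device. It underlies the atomic decomposition of $H^1$ and the duality inequalities for sharp maximal functions in \cite[Chapter IV]{Stein} and \cite{Lerner}. Our contribution is to observe that it fits \eqref{eq:SD}, which asks only that the families have small Lebesgue measure and does not care how they were chosen. The final summation of a geometric series is the same as in \cite{LLO}.

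The second result, \cite[Theorem 2.20]{CMPR}, is a biparameter $A_1$ version of the fractional Poincar\'e-Sobolev inequality of Bourgain, Brezis and Mironescu \cite{BBM2}. Its proof in \cite{CMPR} quotes the unweighted $(1,p)$ inequality and then treats weights of large constant by means of \eqref{eq:CMPR}. The remaining weights require a weak type theorem, which rests on a good-$\lambda$ estimate and the reverse H\"older inequality, followed by truncation. For cubes, related results are proved in \cite{HMPV,MPW,CPZ,LW}. The streamlined approach of Lorist and Wagenaar \cite{LW} reaches the critical exponent through sparse domination and weighted bounds for fractional sparse operators.

We show that these tools can be dispensed with, truncation excepted. It is enough to compare each truncation of $f$ with its dyadic averages at \emph{one} scale, chosen from the measure of its support. This is the route from pseudo-Poincar\'e to Sobolev inequalities of Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS}, which is based on Maz'ya's truncation method; see \cite{DIV} for truncation of fractional seminorms. Running the argument twice, first without and then with the weight, gives the power $[w]^{1/p}$ with no loss in the exponent.

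Apart from basic measure theory and Lebesgue's differentiation theorem, everything we use is proved below.

\section{Main results}

\subsection{Analysis in \texorpdfstring{$\cR$}{R}}

In the first theorem $\gamma=\gamma(n,m)\ge1$ is the constant in \eqref{eq:proj}. It equals $1$ when $m=0$, and it also enters the constant $c$ of \eqref{eq:CMPR}.

\begin{theorem}\label{thm:main}
Let $R\in\cR$, $1\le p<\infty$, $s>0$ and $A\ge1$, and let $w$ be any weight with $w(R)>0$. Let $f\in L^1(R)$ and $a:\cD(R)\to[0,\infty)$. Suppose that \eqref{eq:start} holds for all $Q\in\cD(R)$ and that \eqref{eq:SD} holds for all pairwise disjoint families $\cF\subset\cD(R)$. Then
\begin{equation}\label{eq:main}
\Big(\frac1{w(R)}\int_R|f-P_Rf|^p\,w\,dx\Big)^{\frac1p}
\le 2^{n+2}\gamma\,(1+s)\,A^{\frac s{s+1}}\,a(R).
\end{equation}
\end{theorem}

Since $\frac s{s+1}\le\min\{s,1\}$, this contains \eqref{eq:CMPR} for every $s>0$, as well as the linear bound quoted from \cite{LLO}. It covers cubes and the basis $\ccR$ too, because only $\cD(R)$ is involved.

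\begin{remark}
The power $\frac s{s+1}$ appears in \cite{CPZ}, in a weak $L^{p(1+1/s)}$ estimate for $A_\infty$ weights that carries the factor $[w]_{A_\infty}$. It cannot be lowered in \eqref{eq:main}. Take $m=0$, $|R|=1$, a rectangle $S\in\cD(R)$ of measure $\varepsilon<1$, and $f=w=\varepsilon^{-1}\chi_S$. Put $a(Q)=2/|Q|$ if $Q\supsetneq S$ and $a(Q)=0$ otherwise, so that \eqref{eq:start} holds. A disjoint family contains at most one ancestor of $S$, and hence \eqref{eq:SD} holds with $A=\varepsilon^{-1-1/s}$. Now $a(R)=2$, while the left hand side of \eqref{eq:main} equals $\varepsilon^{-1}-1=A^{s/(s+1)}-1$.
\end{remark}

\subsection{Analysis in \texorpdfstring{$\ccR$}{products of cubes}}

A nonzero weight belongs to $A_{1,\ccR}$ if there is a constant, whose least value we denote by $[w]=[w]_{A_{1,\ccR}}$, such that
\begin{equation}\label{eq:A1}
w_Q\le[w]\operatorname*{ess\,inf}_Qw\qquad Q\in\ccR.
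\end{equation}
For $R=I_1\times I_2\in\ccR$ and $x=(x_1,x_2)\in R$ we set
\begin{align*}
G_1f(x)&=\int_{I_1}\frac{|f(x)-f(y_1,x_2)|^p}{|x_1-y_1|^{n_1+\delta p}}\,dy_1,&
G_2f(x)&=\int_{I_2}\frac{|f(x)-f(x_1,y_2)|^p}{|x_2-y_2|^{n_2+\delta p}}\,dy_2 .
\end{align*}
With $\ell(I)$ denoting the sidelength of $I$, the functionals of \cite{CMPR} are
\[
a_i(R)=\ell(I_i)^\delta\Big(\frac1{w(R)}\int_RG_if\;w\,dx\Big)^{\frac1p},\qquad i=1,2.
\]

\begin{theorem}\label{thm:frac}
Let $0<\delta<1$ and $1\le p\le q<\infty$ with $\frac1p-\frac1q\le\frac\delta n$, and let $w\in A_{1,\ccR}$. Then for every $R\in\ccR$ and every $f\in L^1(R)$,
\begin{equation}\label{eq:frac}
\Big(\frac1{w(R)}\int_R|f-f_R|^q\,w\,dx\Big)^{\frac1q}
\le c_n\,\frac qp\,(1-\delta)^{\frac1p}\,[w]^{\frac1p}\big(a_1(R)+a_2(R)\big).
\end{equation}
\end{theorem}

The theorem of \cite{CMPR} is the case $\frac1p-\frac1q=\frac\delta n\,\frac1{1+\log[w]}$, so the logarithm in that exponent is unnecessary. In the range $p<n$ in which the proof in \cite{CMPR} is carried out, we have $\frac qp\le\frac n{n-p}$. The constant $c_n\frac qp$ is then bounded independently of $\delta$ and $w$.

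\subsection{Outline}
Section \ref{sec:prelim} records the elementary facts on polynomials and weights that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:I}. Section \ref{sec:approx} contains an approximation lemma, from which Theorem \ref{thm:frac} is deduced in Section \ref{sec:II}. The two proofs are independent. Throughout, $c_n$ depends only on $n$ and may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial projections}
Let $\{\phi_i\}$ be an orthonormal basis of the polynomials of degree at most $m$ in $L^2(Q,dx/|Q|)$. Then $P_Qg=\sum_i(g\phi_i)_Q\,\phi_i$ is defined for $g\in L^1(Q)$. This operator is linear, it fixes those polynomials, and
\begin{equation}\label{eq:proj}
\sup_Q|P_Qg|\le\gamma\fint_Q|g|,\qquad \gamma=\sum_i\sup_Q|\phi_i|^2\ge1.
\end{equation}
Transporting one fixed basis from the unit cube by an affine map, we see that $\gamma$ can be taken to depend only on $n$ and $m$.

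\subsection{\texorpdfstring{$A_{1,\ccR}$}{A1} weights}
Let $w\in A_{1,\ccR}$ and $Q=J_1\times J_2\in\ccR$. It is immediate from \eqref{eq:A1} that
\begin{equation}\label{eq:A1F}
w(Q)\fint_QF\le[w]\int_QF\,w\qquad F\ge0.
\end{equation}
We also have
\begin{equation}\label{eq:slice}
\fint_{J_1}w(x_1,x_2)\,dx_1\le[w]\,w(y_1,x_2)\qquad\text{for a.e. }(y_1,x_2)\in Q.
\end{equation}
Indeed, apply \eqref{eq:A1} to the countably many rectangles $J_1\times J$ with $J\in\cD(J_2)$, let $J$ shrink to $x_2$, and use the differentiation theorem.

\section{Proofs Part I: the self-improving theorem}\label{sec:I}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $w(R)=1$. Let $h\ge0$ be a bounded measurable function on $R$ with $h_R>0$, and put $L=A^{s/(s+1)}$ and $\lambda_k=2^kL\,h_R$. Let $\cF_0=\{R\}$. For $k\ge1$, let $\cF_k$ be the family of maximal $Q\in\cD(R)$ with $h_Q>\lambda_k$, and let $\Omega_k$ be its union. Since $\lambda_k>h_R$, maximality and the differentiation theorem give, for $k\ge1$,
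\begin{equation}\label{eq:CZ}
\lambda_k<h_Q\le2^n\lambda_k\ \ (Q\in\cF_k),\qquad
h\le\lambda_k\ \text{ a.e. on }R\setminus\Omega_k,\qquad
|\Omega_k|\le\frac{|R|}{2^kL}.
\end{equation}
For $k\ge0$ consider the integrable functions
\[
u_k=\sum_{Q\in\cF_k}|f-P_Qf|\,\chi_Q .
\]
Then $u_0=|f-P_Rf|$, and $u_k=0$ for large $k$ because $h$ is bounded.

Each $S\in\cF_{k+1}$ lies in some $Q\in\cF_k$. On $S$ we have, by \eqref{eq:proj},
\[
u_k-u_{k+1}\le|P_Sf-P_Qf|=|P_S(f-P_Qf)|\le\gamma\fint_Su_k .
\]
Therefore, by \eqref{eq:CZ} and \eqref{eq:start},
\begin{equation}\label{eq:step}
\begin{split}
\int_R(u_k-u_{k+1})\,h
&\le\int_{R\setminus\Omega_{k+1}}u_k\,h+\gamma\sum_{S\in\cF_{k+1}}h_S\int_Su_k\\
&\le2^n\gamma\,\lambda_{k+1}\int_Ru_k
\le2^n\gamma\sum_{Q\in\cF_k}a(Q)\,\lambda_{k+1}|Q|.
\end{split}
\end{equation}
Here $\lambda_1|R|=2L\int_Rh$, and $\lambda_{k+1}|Q|\le2\int_Qh$ for $Q\in\cF_k$ with $k\ge1$. Adding over $k\ge0$ we get
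\begin{equation}\label{eq:dual}
\int_R|f-P_Rf|\,h\le2^{n+1}\gamma\int_R\Phi\,h,\qquad
\Phi=L\,a(R)+\sum_{k\ge1}\sum_{Q\in\cF_k}a(Q)\chi_Q .
\end{equation}
By \eqref{eq:SD}, the bound for $|\Omega_k|$, and the identity $AL^{-1/s}=L$,
\[
\|\Phi\|_{L^p(w)}\le L\,a(R)+A\,a(R)\sum_{k\ge1}(2^kL)^{-\frac1s}
=\Big(1+\frac1{2^{1/s}-1}\Big)L\,a(R)\le2(1+s)L\,a(R).
\]

Finally, let $g\ge0$ with $\|g\|_{L^{p'}(R,w)}=1$, and take $h=\min\{gw,N\}$. By H\"older's inequality, the right hand side of the inequality in \eqref{eq:dual} is at most $2^{n+2}\gamma(1+s)L\,a(R)$. Letting $N\to\infty$ and taking the supremum over $g$ gives \eqref{eq:main}.
\end{proof}

\section{Analysis in \texorpdfstring{$\ccR$}{products of cubes}: approximation by dyadic averages}\label{sec:approx}

We begin with the origin of the factor $(1-\delta)^{1/p}$. The following inequality and the subdivision idea in its proof go back to Bourgain, Brezis and Mironescu \cite{BBM1,BBM2}.

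\begin{lemma}\label{lem:BBM}
Let $J\subset\R^d$ be a cube, $0<\delta<1$ and $1\le p<\infty$. For every measurable $v:J\to\R$,
\[
\fint_J\fint_J|v(x)-v(y)|^p\,dy\,dx
\le c_d^{\,p}\,(1-\delta)\,\ell(J)^{\delta p}\fint_J\int_J\frac{|v(x)-v(y)|^p}{|x-y|^{d+\delta p}}\,dy\,dx .
\]
\end{lemma}

\begin{proof}
By scaling, let $\ell(J)=1$. Put $\omega(z)=\int_{J\cap(J-z)}|v(x+z)-v(x)|^p\,dx$, so that the left hand side is $T=\int_{|z|\le\sqrt d}\omega(z)\,dz$. Cut the segment from $x$ to $x+z$, which lies in $J$, into $N$ equal parts. Minkowski's inequality gives $\omega(z)\le N^p\omega(z/N)$. For $0<r<1$ take $N=\lceil\sqrt d/r\rceil\le2\sqrt d/r$. Then
\[
T\le N^{p+d}\int_{|z|\le r}\omega(z)\,dz\le\Big(\frac{2\sqrt d}r\Big)^{p+d}\int_{|z|\le r}\omega(z)\,dz .
\]
Multiply by $r^{p(1-\delta)-1}$ and integrate over $0<r<1$. By Fubini's theorem,
\[
\frac T{p(1-\delta)}\le\frac{(2\sqrt d)^{p+d}}{d+\delta p}\int_{\R^d}\frac{\omega(z)}{|z|^{d+\delta p}}\,dz .
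\]
Since $p\le2^p$, this is the claim with $c_d=2(2\sqrt d)^{d+1}$.
\end{proof}

Both \eqref{eq:frac} and $[w]$ are unaffected if we translate and dilate the variables $x_1$ and $x_2$ separately, or multiply $w$ by a constant. So from now on
\[
R=[0,1)^n,\qquad w(R)=1,
\]
and all norms are taken over $R$. We write
\[
Gv=G_1v+G_2v,\qquad\cE_w(v)=\int_RGv\;w\,dx,
\]
so that $\cE_w(f)=a_1(R)^p+a_2(R)^p$. Let $\cD_j$ be the family of cubes in $\cD(R)$ of sidelength $2^{-j}$, and let $E_jv=\sum_{Q\in\cD_j}v_Q\chi_Q$.

The next lemma is a $(p,p)$ Poincar\'e inequality summed over $\cD_j$. Its one-parameter version can be found in \cite{HMPV}. The telescoping in its proof is standard, and is used in \cite{LW} for subcritical exponents.

\begin{lemma}\label{lem:approx}
For every $v\in L^1(R)$ and every $j\ge0$,
\[
\|v-E_jv\|_{L^p(w)}\le c_n\,2^{-j\delta}\big((1-\delta)\,[w]\,\cE_w(v)\big)^{\frac1p}.
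\]
\end{lemma}

\begin{proof}
For $x,y$ in a dyadic cube $Q=J_1\times J_2$ of sidelength $\ell$ we have
\begin{equation}\label{eq:tri}
|v(x)-v(y)|\le|v(x_1,x_2)-v(y_1,x_2)|+|v(y_1,x_2)-v(y_1,y_2)|.
\end{equation}

Suppose first that $\delta\ge\frac12$. Raise \eqref{eq:tri} to the power $p$ and average in $x$ and $y$. Apply Lemma \ref{lem:BBM} on $J_1$ with $x_2$ fixed, and on $J_2$ with $y_1$ fixed. Together with Jensen's inequality and \eqref{eq:A1F}, this gives
\[
w(Q)\Big(\fint_Q|v-v_Q|\Big)^p
\le c_n^p(1-\delta)\,\ell^{\delta p}\,w(Q)\fint_QGv
\le c_n^p(1-\delta)\,\ell^{\delta p}\,[w]\int_QGv\;w .
\]
On $Q\in\cD_i$ we have $|E_{i+1}v-E_iv|\le2^n\fint_Q|v-v_Q|$. Summing over $Q\in\cD_i$,
\[
\|E_{i+1}v-E_iv\|_{L^p(w)}\le c_n2^{-i\delta}\big((1-\delta)\,[w]\,\cE_w(v)\big)^{\frac1p}.
\]
Since $E_iv\to v$ a.e.\ and $\delta\ge\frac12$, the lemma follows by summing over $i\ge j$.

If $\delta<\frac12$, the factor $1-\delta$ is harmless and one scale is enough. Let $Q\in\cD_j$ and average the $p$-th power of \eqref{eq:tri} in $y$ only. Using Jensen's inequality and $|x_i-y_i|\le\sqrt n\,\ell$, we obtain
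\[
|v(x)-v_Q|^p\le c_n^p\,\ell^{\delta p}\Big(Gv(x)+\fint_{J_1}Gv(y_1,x_2)\,dy_1\Big),\qquad x\in Q.
\]
Integrate against $w$. By Fubini's theorem and \eqref{eq:slice},
\[
\int_Q|v-v_Q|^p\,w\le c_n^p\,\ell^{\delta p}\,(1+[w])\int_QGv\;w .
\]
It remains to sum over $Q\in\cD_j$ and to note that $1+[w]\le4(1-\delta)[w]$.
\end{proof}

\section{Proofs Part II: the biparameter fractional Poincar\'e-Sobolev inequality}\label{sec:II}

\begin{proof}[Proof of Theorem \ref{thm:frac}]
We may assume $\cE_w(f)<\infty$. Let $\mu$ be a median of $f$ on $R$ for Lebesgue measure, and let $u$ be either $\min\{(f-\mu)_+,N\}$ or $\min\{(\mu-f)_+,N\}$. Thus $u$ is bounded and $|\{u>0\}|\le\frac12$. Put $b=2^{p/q}$ and, for $k\in\mathbb Z$,
\[
\Lambda_k=\{u>b^k\},\qquad t_k=b^{k+1}-b^k\ge\frac p{2q}\,b^k,\qquad v_k=\min\{(u-b^k)_+,\,t_k\}.
\]
We have $\sum_k|v_k(x)-v_k(y)|=|u(x)-u(y)|\le|f(x)-f(y)|$. As $p\ge1$, it follows that
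\begin{equation}\label{eq:trunc}
\sum_k\cE_w(v_k)\le\cE_w(f).
\end{equation}

Fix $k$ with $|\Lambda_k|>0$. Since $|\Lambda_k|\le\frac12$, there is $j\ge0$ with
\[
2|\Lambda_k|\le2^{-jn}<2^{n+1}|\Lambda_k|.
\]
From $v_k\le t_k\chi_{\Lambda_k}$ we get $E_jv_k\le t_k/2$ everywhere, whereas $v_k=t_k$ on $\Lambda_{k+1}$. Hence, by Lemma \ref{lem:approx},
\[
(t_k/2)^p\,w(\Lambda_{k+1})\le\|v_k-E_jv_k\|^p_{L^p(w)}\le c_n^p\,2^{-j\delta p}(1-\delta)\,[w]\,\cE_w(v_k).
\]
The hypothesis on $q$ says that $\delta p\ge n(1-\frac pq)$. So, by the choice of $j$ and Chebyshev's inequality,
\[
2^{-j\delta p}\le2^{n+1}|\Lambda_k|^{1-\frac pq}\le2^{n+1}\,b^{-k(q-p)}\,\|u\|_{L^q(dx)}^{q-p}.
\]
Combining the last two displays,
\[
b^{kq}\,w(\Lambda_{k+1})\le\Big(c_n\frac qp\Big)^p(1-\delta)\,[w]\,\cE_w(v_k)\,\|u\|_{L^q(dx)}^{q-p},
\]
and this is trivially true when $|\Lambda_k|=0$. On $\Lambda_{k+1}\setminus\Lambda_{k+2}$ we have $u^q\le b^{(k+2)q}=4^pb^{kq}$. Summing over $k$ and using \eqref{eq:trunc}, we arrive at
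\begin{equation}\label{eq:two}
\|u\|^q_{L^q(w)}\le K_w^p\,\|u\|_{L^q(dx)}^{q-p},\qquad
K_w=C_n\frac qp\big((1-\delta)\,[w]\,\cE_w(f)\big)^{\frac1p},
\end{equation}
with a fixed dimensional constant $C_n$.

We use \eqref{eq:two} twice. For the constant weight $1$ it gives $\|u\|_{L^q(dx)}\le K_1$, because $u$ is bounded. Moreover $K_1\le K_w$, since \eqref{eq:A1F} with $Q=R$ shows that $\cE_1(f)\le[w]\,\cE_w(f)$. Inserting this into \eqref{eq:two} for the weight $w$, we get $\|u\|_{L^q(w)}\le K_w$.

Now let $N\to\infty$ for both choices of $u$. The norms of $f-\mu$ in $L^q(w)$ and in $L^q(dx)$ are both at most $2K_w$. Consequently
\[
\|f-f_R\|_{L^q(w)}\le\|f-\mu\|_{L^q(w)}+\|f-\mu\|_{L^1(dx)}\le4K_w .
\]
Since $\cE_w(f)^{1/p}\le a_1(R)+a_2(R)$, this proves \eqref{eq:frac}.
\end{proof}

\end{document}
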